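# The maximal row error of singular subspace estimates: universality down to the BBP threshold under a sharp tail condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Cape proved a Gumbel law for the two-to-infinity error of the leading singular vectors of a low-rank matrix in Gaussian noise. Their signal must exceed the noise level by more than a factor $\log n$. We find the law of this error for all signals a constant factor above the Baik–Ben Arous–Péché (BBP) threshold, for heavy-tailed noise, and with no gap condition. More generally, we prove a Gaussian approximation for all rows simultaneously, under a tail condition that is necessary and sufficient. For Gaussian noise we remove all conditions on signal strength, aspect ratio and column covariance, and allow the rank to grow.

## 1. Results

Let $Y=USV^\top+E\in\mathbb R^{n\times m}$. The deterministic matrices $U,V$ have $r$ orthonormal columns $u_k,v_k$, and $S=\operatorname{diag}(s_1\ge\dots\ge s_r>0)$. Let $\hat U$ contain the top $r$ left singular vectors of $Y$, and let $R$ be the orthogonal polar factor of $\hat U^\top U$. Write $A_i$ for the $i$th row of $A$, and $\|A\|_{2,\infty}=\max_i|A_i|$. Put

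$$\mathcal M=\|\hat UR-U\|_{2,\infty},\qquad \rho=\max(\|U\|_{2,\infty},\|V\|_{2,\infty}),\qquad Q=I-UU^\top .$$

Throughout, $Z\sim N(0,I_r)$, $\mathcal G$ is standard Gumbel, $\Phi=1-\bar\Phi$ is the normal distribution function, and

$$b_{n,\ell}=\log n+(\ell/2-1)\log\log n-\log\Gamma(\ell/2).$$

### Previous results

Suppose the rows of $E$ are i.i.d. $N(0,\Sigma)$, with variances of order one. Let $\lambda_1\ge\dots\ge\lambda_r$ be the eigenvalues of $2S^{-1}V^\top\Sigma VS^{-1}$. The main theorem of Chang and Cape [CC], in an equivalent squared form, is

$$\mathcal M^2/\lambda_1-b_{n,\ell}+\tfrac12\sum_{k>\ell}\log(1-\lambda_k/\lambda_1)\Rightarrow\mathcal G. \tag{1}$$

It assumes:

- $r$ is fixed, $m\asymp n$, and $\Sigma$ is diagonal (scalar if $\ell\ge2$);
- $\rho\ll1/\log n$ and $s_r\gg n\rho\log n$, which forces $s_r\gg\sqrt n\log n$;
- the *gap condition*: $\lambda_1=\dots=\lambda_\ell$ for a fixed $\ell$, and $\limsup\lambda_{\ell+1}/\lambda_1<1$ if $\ell<r$.

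Their only non-Gaussian result has $r=1$, $u_1=v_1=\mathbf 1/\sqrt n$, subexponential noise and $s_1\gg\sqrt{n\log^3n}$.

At signal strength of the order of the BBP threshold $(nm)^{1/4}$, overlaps and their fluctuations are known [BN, BDW]. Vianna [V] found the exact tail condition for the rank-one $\ell_2$ error. Chen and Kunisky [CK] proved universality for individual entries, and for averages over entries, in rank-one spiked Wigner matrices with sub-Weibull noise. These results do not give the law of the maximum. Gumbel laws for the largest eigenvector entry were recently proved for Wigner matrices without a spike [BBS, O]. I know of no earlier extension of (1) to weak signals or heavy tails.

### New results

For a random $n\times r$ matrix $\Delta$, define

$$d(\Delta)=\sup\Big|\mathbb P(\Delta_i\in K_i\text{ for all }i\le n)-\prod_{i=1}^n\mathbb P(Z\in K_i)\Big|,$$

where the supremum is over all closed convex sets $K_1,\dots,K_n\subset\mathbb R^r$.

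Fix $r\ge 1$ and $p\ge4$. Call a sequence of signals *$p$-admissible* if

$$m\asymp n,\qquad \liminf \frac{s_r}{(nm)^{1/4}}>1,\qquad \rho^{\,p-2}=O\big((\log n)^{p/2}/n\big).$$

For $p=4$ the last condition reads $\rho=O(\log n/\sqrt n)$. No upper bound or separation is imposed on the $s_k$. Set

$$\tau_k^2=\frac{s_k^2+m}{s_k^2(s_k^2+n)},\qquad c_k=\sqrt{1-n\tau_k^2},\qquad T=\operatorname{diag}(\tau_k),\qquad C=\operatorname{diag}(c_k).$$

**Theorem 1.** Let the entries of $E$ be i.i.d. copies of a variable $\xi$ with mean 0 and variance 1. Let $\Delta=(\hat UR-UC)T^{-1}$. Then $d(\Delta)\to0$ for every $p$-admissible sequence if and only if

$$x^p\,\mathbb P(|\xi|>x)\to0\qquad(x\to\infty). \tag{2}$$

Next define the self-normalised quantities

$$\hat C=U^\top\hat UR,\qquad \hat T=\big((I-\hat C^2)/n\big)^{1/2},\qquad \hat\Delta=(\hat UR-U\hat C)\hat T^{-1}.$$

The columns of $\hat\Delta/\sqrt n$ are an orthonormal basis for the range of $Q\hat U$.

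**Theorem 2.** Let the rows of $E$ be i.i.d. $N(0,\Sigma)$, with any positive definite $\Sigma$. Let $n\ge2r$ and $m\ge r$, and let $S,V$ be arbitrary. Then $\hat\Delta$ is independent of $\hat C$, and

$$d(\hat\Delta)\le C_0\,r(\log n)^{3/2}\|U\|_{2,\infty}$$

with $C_0$ absolute. For fixed $r$, $d(\hat\Delta)\to0$ as soon as $\|U\|_{2,\infty}\sqrt{\log n}\to0$.

In particular, $\mathbb P(\mathcal M\le t\mid\hat C)$ differs from $\prod_i\mathbb P_Z(|(\hat C-I)U_i+\hat TZ|\le t)$ by at most $d(\hat\Delta)$. If $\|U\|_{2,\infty}\asymp\sqrt{r/n}$, the error is $O((r\log n)^{3/2}/\sqrt n)$. For comparison, the error bound in [CC] for the Gumbel approximation is at least of order $\log\log n/\log n$.

**Corollary 3.** Fix $r$. Let (I) denote the setting of Theorem 1, with (2) and a $p$-admissible signal. Let (II) denote the setting of Theorem 2, with $\|U\|_{2,\infty}\sqrt{\log n}\to0$.

**(a)** In (I), put $q_i(t)=\mathbb P(|(C-I)U_i+TZ|>t)$. Then

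$$\sup_t\Big|\mathbb P(\mathcal M\le t)-\prod_i(1-q_i(t))\Big|\to0 .$$

If also $s_r\gg n\|U\|_{2,\infty}/\sqrt{\log n}$, and $t_n$ solves $\sum_iq_i(t_n)=1$, then

$$\sqrt{2\log n}\,(\mathcal M-t_n)/\tau_r\Rightarrow\mathcal G.$$

The extra condition is automatic when $\|U\|_{2,\infty}\ll\sqrt{\log n/n}$.

**(b)** In both (I) and (II), $\tfrac12\|\hat\Delta\|_{2,\infty}^2-b_{n,r}\Rightarrow\mathcal G$.

**(c)** Assume (I), where $\Sigma=I$, or (II) with $m\asymp n$ and $\|\Sigma\|+\|\Sigma^{-1}\|=O(1)$. Under the gap condition, (1) holds whenever $s_r\gg n\|U\|_{2,\infty}\sqrt{\log n}$.

This order is sharp. In (I), take $r=1$, $m=n$, all entries of $u_1$ equal to $\pm n^{-1/2}$, and $s_1^2=\alpha n\log n$. Then the left side of (1) converges in law to $\mathcal G+\log\cosh(1/\sqrt{2\alpha})$.

Part (b) gives a test of a hypothesised subspace that needs no estimate of the noise level, the singular values or their multiplicities. Theorem 1 gives no rate, and it does not cover critical or subcritical signals.

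**Method.** We replace the first-order approximation $EVS^{-1}$ by a resolvent expression, in the spirit of [BN, KY]. We then compute joint exceedance probabilities of finitely many rows with small *relative* error. A large noise entry can raise such a probability by a factor $n^{o(1)}$, but a given row contains one only with polynomially small probability.

## 2. Tools

We use the Bernstein, McDiarmid and Efron–Stein inequalities, and the following known results.

- **Norm bound** [BS, Theorem 5.9]. Let an $n\times m$ matrix have independent entries with mean 0, variance 1, bounded third absolute moments, and modulus at most $\delta_n\sqrt n$, where $\delta_n\to0$. If $m/n\to\gamma\in(0,\infty)$, its norm exceeds $(1+\sqrt\gamma+\varepsilon)\sqrt n$ with probability $O(n^{-D})$, for all fixed $\varepsilon,D>0$.
- **Zaitsev** [Z]. For $h>0$, a sum $L$ of independent centred vectors in $\mathbb R^r$ of length at most $b$ can be coupled with a centred Gaussian $Z'$ of the same covariance so that $\mathbb P(|L-Z'|>h)\le C_re^{-h/(C_rb)}$.
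- **Talagrand** [T]. A nonnegative convex 1-Lipschitz function $f$ of independent variables bounded by $b$ satisfies $\mathbb P(|f-(\mathbb Ef^2)^{1/2}|>bt)\le C_1e^{-t^2/C_1}$.
- **Ball** [B]. The inner and outer $h$-shells of a convex set in $\mathbb R^r$ have standard Gaussian measure at most $C_rh$.
- **Nazarov** (see [CCK]). The maximum of $N\ge2$ jointly Gaussian variables with unit variances and arbitrary means lies in a given interval of length $h$ with probability $O(h\sqrt{\log N})$.
- **Ehrhard** [E]. The map $K\mapsto\Phi^{-1}(\mathbb P(Z\in K))$ is concave under Minkowski combinations of convex sets.

For closed convex $K$, let $q(K)=\mathbb P(Z\notin K)$. Let $K^h$ be its closed $h$-neighbourhood, and let $K^{-h}$ be the set of points whose closed $h$-ball lies in $K$.

**Lemma 4.** Fix $r$ and $D$. The following hold, with (a) and (b) uniform in $K$.

(a) If $h=o(1/\sqrt{\log n})$, then $q(K^{\pm h})=(1+o(1))q(K)+O(n^{-D})$.

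(b) If $h=o(\sqrt{\log n})$, then $q(K^{-h})\le n^{o(1)}q(K)+O(n^{-D})$.

(c) If $d(\Delta)\to0$ and $\|\Delta'-\Delta\|_{2,\infty}=o_P(1/\sqrt{\log n})$, then $d(\Delta')\to0$.

*Proof.* Let $a=\operatorname{dist}(0,K^c)$. Separation by a hyperplane gives $q(K)\ge\bar\Phi(a)$. Also $q(K^{-h})\le\mathbb P(|Z|\ge a-h)$. The latter is $O(n^{-D})$ if $a\ge C_D\sqrt{\log n}$, so assume $a<C_D\sqrt{\log n}$. The ratio of the two bounds is then $n^{o(1)}$, which proves (b).

For (a), Ball's bound suffices if $a\le1$. If $a>1$, convexity gives $K^{-h}\supset(1-h/a)K$. The density of $Z/(1-h/a)$ at $x$ is at most $e^{h|x|^2/a}$ times that of $Z$. This factor is $1+o(1)$ on the ball $|x|\le2a+(\log n)^{1/4}$, and the mass outside that ball is $o(\bar\Phi(a))$. This proves (a) for $K^{-h}$. For $K^h$, use $(K^h)^{-h}=K$.

For (c), sandwich the event for $\Delta'$ between the events for $\Delta$ with sets $K_i^{\pm h}$, for a suitable $h=o(1/\sqrt{\log n})$. Apply (a) with $D=2$. If $\sum_iq(K_i)$ stays bounded, the Gaussian products differ by $o(1)$. If it diverges, they all tend to zero. Passing to subsequences gives uniformity. ∎

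The next lemma truncates a variable without changing its first two moments.

**Lemma 5.** Let $\xi$ have mean 0 and variance 1. Let $L\ge2$ and $\mu=\mu(L)=L^{-2}\mathbb E[\xi^2;|\xi|>L]$. One can couple $\xi$ with a variable $\xi^L$ of mean 0 and variance 1 such that

$$|\xi^L|\le L,\qquad \mathbb P(\xi^L\ne\xi)\le3\mu,\qquad \mathbb E|\xi^L|^k\le\mathbb E[|\xi|^k;|\xi|\le L]+2\mu L^k .$$

*Proof.* We may assume $\mu>0$. With probability $1-2\mu$ take $\xi\mathbf 1_{|\xi|\le L}$. Otherwise take an independent $\zeta\in\{0,\pm L\}$ with

$$\mathbb E\zeta=\frac{1-2\mu}{2\mu}\,\mathbb E[\xi;|\xi|>L],\qquad \mathbb E\zeta^2=1+\frac{(1-2\mu)L^2}2 .$$

Such a $\zeta$ exists because $L|\mathbb E\zeta|\le\mathbb E\zeta^2\le L^2$. The claims follow by substitution. ∎

## 3. Truncation and resolvent estimates

Sections 3–5 prove sufficiency in Theorem 1. Passing to subsequences, we assume that $\gamma=m/n$ converges. We take $n$ large.

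Write $A\preceq B$ if for every $D$ there is $C_D$ such that $\mathbb P(|A|>C_DB)\le C_Dn^{-D}$, uniformly in all indices. This relation survives union bounds over polynomially many indices.

### Two truncations

Indices $a,b$ range over the disjoint union of the row indices $i$ and the column indices $j$. Let $\mathcal U=\operatorname{diag}(U,V)\in\mathbb R^{(n+m)\times2r}$, and set

$$\kappa_a=n^{-1/2}+|\mathcal U_a|/\sqrt{\log n},\qquad \kappa_{ab}=\kappa_a+\kappa_b,\qquad \sigma=p^{-2}.$$

We have $\sum_a|\mathcal U_a|^p\le2r\rho^{p-2}$ and $\rho\le n^{-1/(p-2)+o(1)}$. Hence

$$\sum_{i,j}\kappa_{ij}^p\lesssim1,\qquad \max_a\sum_b\kappa_{ab}^p\lesssim n^{-2/p},\qquad \max_a\kappa_a\sqrt{\log n}\le n^{-1/p}. \tag{3}$$

By (2), $\mu(L)=o(L^{-p})$. So we can choose $\delta\to0$, with $\delta\ge1/\log n$, so slowly that $\sum_{i,j}\mu(\delta/\kappa_{ij})\to0$.

Apply Lemma 5 twice to each $E_{ij}$, independently over $(i,j)$. Let $\xi_{ij}$ be the truncation at level $\delta/\kappa_{ij}$, and $\xi'_{ij}$ the truncation at level $n^{-\sigma}/\kappa_{ij}$. Then $E=(\xi_{ij})$ with probability tending to one, so **we replace $E$ by $(\xi_{ij})$**. These entries satisfy

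$$|\xi_{ij}|\le\delta\sqrt n,\qquad \mathbb E|\xi_{ij}|^3\lesssim1,\qquad \mathbb E\xi_{ij}^4\lesssim\log n.$$

Call $(i,j)$ *heavy* if $\xi_{ij}\ne\xi'_{ij}$. This has probability $O(n^{1/p}\kappa_{ij}^p)$. By (3), in each row or column

$$\sum\mathbb P\big((i,j)\text{ is heavy}\big)\lesssim n^{-1/p}. \tag{4}$$

By independence, the number of heavy entries in each row or column is $\preceq1$.

Let $y$ be independent of the pairs $(\xi,\xi')$ in row or column $a$. Apply Bernstein's inequality to the $\xi'$ and bound the heavy terms individually. This gives

$$\sum_b\xi_{ab}y_b\preceq\sqrt{\log n}\,|y|+\omega_a\max_b\frac{|y_b|}{\kappa_{ab}}, \tag{5}$$

where $\xi_{ji}=\xi_{ij}$ and

$$\omega_a=n^{-\sigma}\log n+\delta\,\mathbf 1\{\text{row or column $a$ has a heavy entry}\}\le2\delta .$$

### Deterministic quantities

Put $\lambda_+=1+\sqrt\gamma$, $\theta_k=s_k/\sqrt n$ and $\Theta=\operatorname{diag}(\theta_k)$. Let $\nu_1,\nu_2$ be the symmetrised Marchenko–Pastur singular value laws, supported in $[-\lambda_+,\lambda_+]$. Their transforms $g_\iota(z)=\int(z-t)^{-1}d\nu_\iota(t)$ satisfy

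$$1/g_1=z-\gamma g_2,\qquad 1/g_2=z-g_1.$$

With $\phi=g_1g_2$, this gives

$$zg_1=1+\gamma\phi,\qquad zg_2=1+\phi,\qquad z^2\phi=(1+\gamma\phi)(1+\phi). \tag{6}$$

On $(\lambda_+,\infty)$, $\phi$ decreases from $\gamma^{-1/2}$ to $0$. By (6), $z^2\phi$ also decreases.

Define $z_k>\lambda_+$ by $\phi(z_k)=\theta_k^{-2}$, and let $\Lambda=\operatorname{diag}(z_k)$. By (6) and admissibility,

$$z_k\asymp\theta_k,\qquad g_1(z_k)=\sqrt n\,\tau_k\asymp1/z_k,\qquad c_k^2=\frac{1-\gamma\phi(z_k)^2}{1+\phi(z_k)}\asymp1 .$$

Fix $\varepsilon>0$ with $z_r\ge\lambda_++4\varepsilon$. Let $\mathcal C$ be the circle $|z|=\lambda_++2\varepsilon$, and put $z_0=\lambda_++3\varepsilon$.

### The resolvent

Let

$$H=n^{-1/2}\begin{pmatrix}0&E\\E^\top&0\end{pmatrix},\qquad G(z)=(z-H)^{-1}.$$

Let $G^{(J)}$ be the resolvent of the minor with the indices in $J$ deleted, padded with zeros. Each resolvent is redefined as zero if the corresponding matrix has norm above $\lambda_++\varepsilon$. Thus $\|G^{(J)}(z)\|\lesssim1/|z|$ always holds on and outside $\mathcal C$.

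The event $\Omega=\{\|H\|\le\lambda_++\varepsilon\}$ fails with probability $O(n^{-D})$ for every $D$. Its complement is therefore negligible in all expectations below.

Let $J$ be a single index or a set of row indices of bounded size. On $\Omega$, Schur's formulas give

$$\begin{aligned}
G_{JJ}&=(z-H_JG^{(J)}H_J^\top)^{-1},\\
(Gx)_J&=G_{JJ}(x_J+H_JG^{(J)}x),\\
G-G^{(J)}&=G_{\cdot J}G_{JJ}^{-1}G_{J\cdot}.
\end{aligned} \tag{7}$$

In particular $\|G_{JJ}^{-1}\|\lesssim|z|$. Put $\mathbf g=\operatorname{diag}(g_1I_n,g_2I_m)$ and $e_n=\sqrt{\log n/n}$.

**Lemma 6.** Let $x,y$ be columns of $\mathcal U$. Let $J$ be a set of rows of bounded size, possibly empty.

(i) For $z$ on or outside $\mathcal C$, $\;n^{-1}\sum_jG^{(J)}_{jj}-\gamma g_2\preceq e_n$.

(ii) $\sup_{|z|\ge\lambda_++2\varepsilon}|z\,(G^{(J)}x)_a|\preceq\kappa_a\sqrt{\log n}$.

(iii) For $z\in\mathcal C$, $\;\mathbb E|x^\top(G-\mathbf g)y|^2\lesssim e_n^2$.

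*Proof.* (i) On $\Omega$ we have $\sum_jG_{jj}=\operatorname{tr}f(E^\top E/n)$, where

$$f(t)=\frac z{z^2-\min(t,(\lambda_++\varepsilon)^2)}$$

has bounded variation on $[0,\infty)$. By interlacing, changing or deleting a row changes this trace by $O(1)$. McDiarmid's inequality shows that $m^{-1}\sum_jG_{jj}^{(J)}-t_2\preceq e_n$, where $t_2=\mathbb E\,m^{-1}\sum_jG_{jj}$. The symmetric statement holds for the first block, with $t_1=\mathbb E\,n^{-1}\sum_iG_{ii}$.

The fourth moment bound shows that $H_aG^{(a)}H_a^\top$ has conditional variance $O(e_n^2)$ given $G^{(a)}$. By (7), both $G_{ii}(z-\gamma t_2)-1$ and $G_{jj}(z-t_1)-1$ are therefore $O(e_n)$ in $L^2$. Averaging, $(t_1,t_2,t_1t_2)$ satisfies the equations (6) for $(g_1,g_2,\phi)$, up to $O(e_n)$.

The quadratic equation for $\phi$ has discriminant $(z^2-\lambda_+^2)(z^2-(1-\sqrt\gamma)^2)$, so its roots are uniformly separated. Hence $t_1t_2$ is within $O(e_n)$ of one root. It is continuous in $z$ and vanishes at infinity, so that root is $\phi$. Thus $t_\iota=g_\iota+O(e_n)$. This proves (i), and also

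$$\mathbb E|G_{aa}-\mathbf g_{aa}|^2\lesssim e_n^2. \tag{8}$$

(ii) First take $J=\emptyset$ and $z\in\mathcal C$. For $a\ne b$, (7) and (5) give

$$G_{ab}\preceq n^{-1/2}\big(\sqrt{\log n}+\delta/\kappa_a\big)\lesssim\kappa_b/\kappa_a.$$

Put $M=\max_a|(Gx)_a|/\kappa_a$. The third identity in (7) now gives $(G^{(a)}x)_b\preceq M\kappa_b$. The second identity and (5) give

$$(Gx)_a\preceq|x_a|+n^{-1/2}\big(\sqrt{\log n}+\delta M\big)\lesssim\kappa_a\big(\sqrt{\log n}+\delta M\big).$$

Since $\delta\to0$, it follows that $M\preceq\sqrt{\log n}$.

The same argument applies to each minor. A grid of $n$ points makes the bound uniform on $\mathcal C$. The maximum principle for $zG^{(J)}(z)x$ extends it to the exterior.

(iii) The variable $\zeta_a(y)=H_aG^{(a)}y$ is centred, with $\mathbb E|\zeta_a|^2\lesssim1/n$ and $\mathbb E|\zeta_a|^4\lesssim\log n/n^2$. By (7) and (8), up to a negligible error,

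$$|\mathbb E((G-\mathbf g)y)_a|=|\mathbb E(G_{aa}-\mathbf g_{aa})(y_a+\zeta_a(y))|\lesssim e_n(|y_a|+n^{-1/2}).$$

Summing against $|x_a|$ bounds the mean of $x^\top(G-\mathbf g)y$ by $O(e_n)$.

For the variance, compare $x^\top Gy$ with $x^\top G^{(i)}y+g_1x_iy_i$, which does not depend on row $i$. On $\Omega$ the difference is

$$G_{ii}(x_i+\zeta_i(x))(y_i+\zeta_i(y))-g_1x_iy_i .$$

Its second moment is $O\big(e_n^2x_i^2y_i^2+(x_i^2+y_i^2)/n+\log n/n^2\big)$. Efron–Stein over the rows bounds the variance by $O(e_n^2)$. ∎

Put $\eta=\log n/\sqrt n$, and define the norm

$$\|A\|_*=\|A\|+n^{1/p}\|A\|_{2,\infty}.$$

By (iii) and Markov's inequality, $\oint_{\mathcal C}\|\mathcal U^\top(G-\mathbf g)\mathcal U\|\,|dz|\le\eta$ with probability tending to one. Combine this with (ii) and Cauchy's formula. We obtain an event $\Omega'\subset\Omega$ with $\mathbb P(\Omega')\to1$, on which

$$\begin{aligned}
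\mathcal U^\top f(H)\mathcal U&=\operatorname{diag}\big(\nu_1(f)I_r,\nu_2(f)I_r\big)+O\big(\eta\sup\nolimits_{\mathcal C}|f|\big),\\
\|f(H)\mathcal U\|_*&\lesssim\sup\nolimits_{\mathcal C}|f|.
\end{aligned} \tag{9}$$

Both bounds hold simultaneously for all $f$ analytic near the closed disc bounded by $\mathcal C$.

## 4. Linearisation

This section is deterministic on $\Omega'$. Define

$$x_k=\big(u_k/g_1(z_k),\ \theta_kv_k\big),\qquad G(z_k)x_k=(u_k+w_k,\ \chi_k).$$

Let $W=(w_1,\dots,w_r)$ and $\Xi=WCT^{-1}$.

**Lemma 7.** On $\Omega'$ we have $\|W\Lambda\|_*\lesssim1$, $\;U^\top W\Lambda=O(\eta)$, and

$$W^\top W=C^{-2}-I+\Lambda^{-1}O(\eta)\Lambda^{-1},\qquad \chi_k^\top\chi_l=c_k^{-2}\mathbf 1_{k=l}+O(\eta).$$

*Proof.* At $z=z_k$, let $f_+(t)=z/(z^2-t^2)$ and $f_-(t)=t/(z^2-t^2)$ be the even and odd parts of $(z-t)^{-1}$. Even functions of $H$ preserve the two blocks, and odd functions exchange them. Hence

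$$\begin{aligned}
(w_k,0)&=(f_+/g_1-1)(H)\,(u_k,0)+\theta_kf_-(H)\,(0,v_k),\\
(0,\chi_k)&=(f_-/g_1)(H)\,(u_k,0)+\theta_kf_+(H)\,(0,v_k).
\end{aligned}$$

On $\mathcal C$, the functions in the first line are $O(1/z_k)$, and those in the second are $O(1)$. Also $\nu_1(f_+/g_1-1)=0$. Apply (9) to these functions and their products. All the claims follow once we show that

$$\alpha=\frac{\nu_1(f_+^2)}{g_1^2}+\theta_k^2\nu_2(f_-^2)\quad\text{and}\quad\beta=\frac{\nu_1(f_-^2)}{g_1^2}+\theta_k^2\nu_2(f_+^2)$$

both equal $c_k^{-2}$.

By symmetry, $\nu_\iota(f_+^2-f_-^2)=g_\iota/z$ and $\nu_\iota(f_+^2+f_-^2)=-g_\iota'$. Since $\theta_k^2g_1g_2=1$, we get $\alpha-\beta=0$ and $\alpha+\beta=-\phi'/(g_1\phi)$. Differentiating $z^2=\phi^{-1}+1+\gamma+\gamma\phi$ shows that this sum is $2(1+\phi)/(1-\gamma\phi^2)=2c_k^{-2}$. ∎

**Proposition 8.** On $\Omega'$,

$$\|\Delta-\Xi\|_{2,\infty}\lesssim n^{-1/p}\log n,\qquad \|\hat\Delta\|_{2,\infty}=(1+O(\eta))\|\Xi\|_{2,\infty}+O(n^{-1/p}\log n).$$

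*Proof.* **Step 1: there are $r$ outliers.** The symmetric dilation of $Y/\sqrt n$ is

$$\mathcal Y=H+\mathcal U\begin{pmatrix}0&\Theta\\ \Theta&0\end{pmatrix}\mathcal U^\top .$$

Evaluate $G,g_1,g_2$ at $z_0$, and let $M=\mathcal U^\top G\mathcal U$. For $t\in\mathbb R^r\setminus\{0\}$, set $w=(\sqrt{g_1}\,t,\sqrt{g_2}\,t)$ and $x=G\mathcal UM^{-1}w$. Then $\mathcal U^\top x=w$. By (9) and the monotonicity of $z^2\phi$,

$$x^\top(\mathcal Y-z_0)x=2\sqrt{\phi(z_0)}\,t^\top\Theta t-w^\top M^{-1}w\ge\big(2z_r/z_0-2-O(\eta)\big)|t|^2>0 .$$

So the top $r$ singular values of $Y/\sqrt n$ exceed $z_0$. Let $\hat\Lambda$ be their diagonal matrix. The remaining singular values are at most $\|H\|<z_0$.

**Step 2: one singular vector.** Let $(\hat z,\hat u,\hat v)$ be one of the top $r$ singular triples. Put $\mathsf a=U^\top\hat u$ and $\mathsf b=V^\top\hat v$. Then

$$(\hat z-H)(\hat u,\hat v)=\mathcal U(\Theta\mathsf b,\Theta\mathsf a), \tag{10}$$

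so $|\Theta\mathsf a|+|\Theta\mathsf b|\lesssim\hat z$. For real $z\ge z_0$, the function $f_z(t)=(z-t)^{-1}-z^{-1}$ is $O(z^{-2})$ on $\mathcal C$. Thus (9) and (10) give

$$\mathsf a=g_1(\hat z)\Theta\mathsf b+O(\eta/\hat z),\qquad \mathsf b=g_2(\hat z)\Theta\mathsf a+O(\eta/\hat z). \tag{11}$$

Eliminating $\mathsf b_k$,

$$|\mathsf a_k|\,|1-\phi(\hat z)/\phi(z_k)|\lesssim(\eta/\hat z)(1+z_k/\hat z).$$

Since $z^2\phi$ decreases, $|1-\phi(\hat z)/\phi(z_k)|\ge|1-z_k^2/\hat z^2|$. Therefore

$$|\mathsf a_k|\,|\hat z-z_k|\lesssim\eta. \tag{12}$$

This estimate takes the place of a gap assumption.

Let $F(z)=(Q\ \ 0)\,G(z)\,\mathcal U$. Because $(Q\ \ 0)\,\mathcal U=0$, we may replace $G(z)$ by $f_z(H)$ here. Then (9) gives $\|F(z)\|_*\lesssim z^{-2}$ and $\|F'(z)\|_*\lesssim z^{-3}$.

Put $F_k(z)=F(z)\big(\mathbf e_k/g_1(z),\theta_k\mathbf e_k\big)$, where $\mathbf e_k$ is the $k$th coordinate vector. Then $F_k(z_k)=Qw_k$ and $\|F_k'(z)\|_*\lesssim z^{-2}+z_kz^{-3}$. Integration gives

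$$\|F_k(\hat z)-Qw_k\|_*\lesssim|\hat z-z_k|/\hat z .$$

By (10) and (11), $\|Q\hat u-\sum_k\mathsf a_kF_k(\hat z)\|_*\lesssim\eta/\hat z^2$. With (12), we conclude that

$$\|Q\hat u-QW\mathsf a\|_*\lesssim\eta/\hat z. \tag{13}$$

**Step 3: the subspace.** Let $A=U^\top\hat U$. Estimates (12) and (13) say that

$$A\hat\Lambda-\Lambda A=O(\eta),\qquad \|(Q\hat U-QWA)\hat\Lambda\|_*\lesssim\eta .$$

The matrix $\hat U=(U+QW)A+O(\eta)$ has orthonormal columns, and $\|W\|\lesssim1$. Hence $\|A^{-1}\|\lesssim1$. The first estimate then gives $\hat\Lambda^{-1}A^{-1}\Lambda=A^{-1}+O(\eta)=O(1)$.

Define $\hat W=Q\hat UA^{-1}$. The second estimate and $U^\top W\Lambda=O(\eta)$ give

$$\|(\hat W-W)\Lambda\|_*\lesssim\eta. \tag{14}$$

Now $\hat UR=(U+\hat W)\hat C$, where $\hat C=AR$ is symmetric and positive definite. Orthonormality, (14) and Lemma 7 give

$$\hat C^{-2}=I+\hat W^\top\hat W=C^{-2}+\Lambda^{-1}O(\eta)\Lambda^{-1}.$$

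We have

$$\hat C-C=\frac2\pi\int_0^\infty(\hat C^{-2}+t^2)^{-1}(C^{-2}-\hat C^{-2})(C^{-2}+t^2)^{-1}dt,$$

and $\Lambda$ commutes with $C$. So $(\hat C-C)\Lambda=O(\eta)$. Consequently

$$(\hat UR-UC-WC)\Lambda=(U+\hat W)(\hat C-C)\Lambda+(\hat W-W)\Lambda C$$

is $O(\eta)$ in $\|\cdot\|_*$. Since $\tau_k^{-1}\asymp\sqrt n\,z_k$, the first claim follows.

Finally, $\hat WCT^{-1}$ has the same range as $Q\hat U$, and its Gram matrix is $n(I+O(\eta))$. By (14) it is within $O(n^{-1/p}\log n)$ of $\Xi$ in $\|\cdot\|_{2,\infty}$. This proves the second claim. ∎

## 5. Gaussian approximation of $\Xi$

By Proposition 8 and Lemma 4(c), it remains to prove $d(\Xi)\to0$. Fix $N$, and let $J$ be a set of $N$ rows. All estimates below are uniform in $J$ and in the convex sets $K_i$.

**Step 1: a common good event.** Consider the $m\times r$ matrix whose $k$th column is the second block of $c_kG^{(J)}(z_k)x_k$. Denote its rows by $y_j\in\mathbb R^r$, and put $\mathcal V_J=\sum_jy_jy_j^\top$. These objects are independent of the rows in $J$.

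We have $\|\mathcal V_J\|\lesssim1$. Lemma 6(ii) gives $|y_j|\preceq\kappa_j\sqrt{\log n}$. Together with the third identity in (7), it also gives $\|\mathcal V_J-\mathcal V_\emptyset\|\preceq n^{-1/p}$. By Lemma 7, $\mathcal V_\emptyset=I+O(\eta)$ on $\Omega'$. Define

$$\mathcal A=\{\|\mathcal V_\emptyset-I\|\le2n^{-\sigma}\},$$

$$\mathcal A_J^\pm=\Big\{\|\mathcal V_J-I\|\le(2\pm1)n^{-\sigma},\ \max_j|y_j|/\kappa_j\le\log n\Big\}.$$

All three events have probability $1-o(1)$. Moreover $\mathcal A_J^-\subset\mathcal A\subset\mathcal A_J^+$, up to events of probability $O(n^{-D})$ for every $D$.

**Step 2: reduction to independent sums.** For $i\in J$, let

$$L_i=\sum_j\xi_{ij}y_j,\qquad L_i'=\sum_j\xi'_{ij}y_j.$$

Let $\mathcal H$ be the event that some row in $J$ has a heavy entry, and put $\omega=n^{-\sigma}\log n+\delta\mathbf 1_{\mathcal H}$. We claim that

$$|\Xi_i-L_i'|\preceq\omega\sqrt{\log n}\qquad(i\in J). \tag{15}$$

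Fix $k$, take $z=z_k$, and set $\mathcal E=H_JG^{(J)}H_J^\top-\gamma g_2I$. We first show

$$\mathcal E_{ii'}\preceq\frac{\omega}{\sqrt n\,\kappa_{i'}}. \tag{16}$$

For $i\ne i'$, this is (5) applied to row $i'$ and the vector $G^{(J)}H_i^\top$.

For $i=i'$, replacing the row $\xi_i$ by $\xi_i'$ changes $H_i$ by a vector of length $\preceq\delta\mathbf 1_{\mathcal H}/(\sqrt n\kappa_i)$. It changes the quadratic form by at most the same order. Let $P$ be the lower right block of $G^{(J)}(z_k)$, which is bounded and positive semidefinite. The entries of $\xi_i'$ are bounded by $n^{-\sigma}/\kappa_i$, so Talagrand's inequality gives

$$|P^{1/2}\xi_i'|-(\operatorname{tr}P)^{1/2}\preceq n^{-\sigma}\sqrt{\log n}/\kappa_i .$$

Take the difference of the squares, divide by $n$, and use Lemma 6(i). This proves (16).

By (7), $G_{JJ}=g_1I+g_1G_{JJ}\mathcal E$. Also $\Xi_{ik}=\sqrt n\,c_k(w_k)_i/g_1$. The second identity in (7) therefore becomes

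$$\Xi_{Jk}=L_{Jk}+G_{JJ}\,\mathcal E\,\big(\sqrt n\,c_k(x_k)_J+L_{Jk}\big).$$

By (5), $|L_i|\preceq\sqrt{\log n}$. So entry $i'$ of the vector in parentheses is $\preceq z_k\sqrt n\,\kappa_{i'}\sqrt{\log n}$. Since $\|G_{JJ}\|\lesssim1/z_k$, (16) gives $|\Xi_i-L_i|\preceq\omega\sqrt{\log n}$. Bounding the heavy terms individually gives $|L_i-L_i'|\preceq\delta\mathbf 1_{\mathcal H}\sqrt{\log n}$. This proves (15).

**Step 3: joint exceedances.** Condition on the rows outside $J$, and suppose $\mathcal A_J^+$ holds. The $L_i'$ are then independent. Each has covariance $I+O(n^{-\sigma})$ and summands of length at most $n^{-\sigma}\log n$.

Take $h=n^{-\sigma/2}$. By Zaitsev's theorem, $L_i'$ can be coupled to lie within $2h$ of $Z$, outside an event of probability $O(n^{-D})$. By Lemma 4(a), the conditional probabilities satisfy

$$\mathbb P(L_i'\notin K\mid\text{rows outside }J)=(1+o(1))q(K)+O(n^{-D}), \tag{17}$$

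uniformly over closed convex $K$, for every $D$.

By (15), outside an event of probability $O(n^{-D})$, the distance $|\Xi_i-L_i'|$ is at most $h$ on $\mathcal H^c$ and at most $h'=C_D\delta\sqrt{\log n}$ on $\mathcal H$. Define

$$P_J=\mathbb P(\mathcal A,\ \Xi_i\notin K_i\ \forall i\in J),\qquad \varrho=\mathbb P(\mathcal A_J^+,\ \mathcal H,\ L_i'\notin K_i^{-h'}\ \forall i\in J).$$

Up to errors $O(n^{-D})$,

$$\mathbb P(\mathcal A_J^-,\ L_i'\notin K_i^{h}\ \forall i\in J)-\varrho\ \le\ P_J\ \le\ \mathbb P(\mathcal A_J^+,\ L_i'\notin K_i^{-h}\ \forall i\in J)+\varrho .$$

To bound $\varrho$, take a union bound over the position of a heavy entry. Deleting the corresponding summand from $L'$ changes it by less than $1/2$, and makes it independent of that entry. Factor out the probability that the entry is heavy, and then restore the summand. By (4),

$$\varrho\lesssim n^{-1/p}\,\mathbb P(\mathcal A_J^+,\ L_i'\notin K_i^{-h'-1}\ \forall i\in J).$$

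Since $h'=o(\sqrt{\log n})$, (17) and Lemma 4(b) bound this by $n^{-1/p+o(1)}\prod_{i\in J}q(K_i)+O(n^{-D})$. Applying (17) and Lemma 4(a) to the main terms, we conclude that

$$P_J=(1+o(1))\prod_{i\in J}q(K_i)+O(n^{-D}). \tag{18}$$

**Step 4: inclusion–exclusion.** Fix $M>1$, and suppose first that $\sum_iq(K_i)\le M$. Take $D=N+1$ in (18). Then

$$\sum_{|J|=N}P_J=\sum_{|J|=N}\prod_{i\in J}q(K_i)+o(1),$$

and the sum on the right is at most $M^N/N!$. Apply Bonferroni's inequalities to the events $\{\Xi_i\notin K_i\}$ on $\mathcal A$, and to independent events of probabilities $q(K_i)$. Since $\mathbb P(\mathcal A)\to1$,

$$\Big|\mathbb P(\Xi_i\in K_i\ \forall i)-\prod_i(1-q(K_i))\Big|\le\frac{2M^N}{N!}+o(1).$$

As $N$ is arbitrary, the left side tends to zero uniformly.

If $\sum_iq(K_i)>M$, replace some $K_i$ by $\mathbb R^r$ until the sum lies in $(M-1,M]$. Both original probabilities are then seen to be at most $e^{1-M}+o(1)$. Letting $M\to\infty$ gives $d(\Xi)\to0$. This proves sufficiency in Theorem 1. ∎

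## 6. Necessity of the tail condition

Suppose (2) fails. Let $m=n$ and

$$N=\big\lceil(n/(\log n)^{p/2})^{2/(p-2)}\big\rceil=o(n).$$

Let the columns of $U=V$ be the normalised indicators of $r$ disjoint sets of size $N$. Take all $s_k=s=n^3$. This signal is $p$-admissible.

Put $t_n=4\sqrt{N\log n}$. Then $t_n^p\asymp nN$ and $t_{n+1}/t_n\to1$. Hence $nN\,\mathbb P(|\xi|>t_n)$ is bounded below along a subsequence.

Consider the $N$ entries of a row that lie on the support of $v_1$. For each such $j$, take the event that entry $j$ is the only one exceeding $t_n$ in modulus, and that the other entries sum to at most $t_n/4$ in modulus. These $N$ events are disjoint. By Chebyshev's inequality, each has probability $(1-o(1))\mathbb P(|\xi|>t_n)$. So along the subsequence,

$$\mathbb P\big(|(Ev_1)_i|>3\sqrt{\log n}\big)\gtrsim1/n .$$

The rows are independent, so $\|EV\|_{2,\infty}>3\sqrt{\log n}$ with probability bounded below.

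We have $\|E\|\le\|E\|_F=O_P(n)$ and $U^\top EV=O_P(1)$. First-order perturbation theory gives

$$s(\hat UR-U)=QEV+O(\|E\|^2/s)=EV+o_P(1)$$

in $\|\cdot\|_{2,\infty}$. Here $\tau_k=1/s$ and $s(1-c_k)\to0$. Thus both $\|\Delta\|_{2,\infty}$ and $s\mathcal M$ exceed $2\sqrt{\log n}$ with probability bounded below along the subsequence.

For independent standard Gaussian rows, the corresponding probability tends to zero. So $d(\Delta)\not\to0$, and (1) fails as well. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

We start with a classical invariance argument; see [P] and [CK].

The law of $Y$ is equivalent to that of a standard Gaussian matrix, whose top left singular subspace is uniformly distributed. Since $n\ge2r$, both $\hat C$ and $\hat T$ are almost surely well defined and invertible.

Let $O$ be orthogonal with $OU=U$. Then $OY$ has the same law as $Y$. Replacing $Y$ by $OY$ fixes $\hat C$ and sends $\hat\Delta$ to $O\hat\Delta$. These matrices $O$ act transitively on the orthonormal $r$-frames orthogonal to $U$. So, conditionally on $\hat C$, the frame $\hat\Delta/\sqrt n$ is uniform. This proves independence.

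We may therefore realise $\hat\Delta=QXM$, where $X$ is a standard Gaussian $n\times r$ matrix and $M=(X^\top QX/n)^{-1/2}$. Then

$$\|\hat\Delta-X\|_{2,\infty}\le\|U\|_{2,\infty}\|U^\top X\|\,\|M\|+\|X\|_{2,\infty}\|M-I\| .$$

For fixed $r$ this is $O_P(\|U\|_{2,\infty}+\sqrt{\log n/n})$. Lemma 4(c) gives the last assertion of the theorem.

For general $r$, we may assume that the claimed bound is below 1. Since $\|U\|_{2,\infty}\ge\sqrt{r/n}$ and $C_0$ is large, $(r+\log n)/n$ is then small. By standard Gaussian bounds, with probability $1-O(1/n)$ each of $\|U^\top X\|$, $\|X\|_{2,\infty}$ and $\sqrt n\|M-I\|$ is $O(\sqrt{r+\log n})$. On this event,

$$\|\hat\Delta-X\|_{2,\infty}\le h:=C_2\sqrt r\,\log n\,\|U\|_{2,\infty},$$

and all rows of both matrices lie in the ball of radius $\sqrt n$. So we may assume that the $K_i$ are nonempty subsets of that ball.

Let $\mathcal N$ be an $n^{-2}$-net of the unit sphere with $\log|\mathcal N|\lesssim r\log n$. Define

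$$f(A)=\max_{i\le n,\ w\in\mathcal N}\Big(\langle A_i,w\rangle-\sup_{x\in K_i}\langle x,w\rangle\Big).$$

This function is 1-Lipschitz for $\|\cdot\|_{2,\infty}$. For matrices with rows in the ball,

$$f(A)\le-2n^{-3/2}\ \Longrightarrow\ A_i\in K_i\ \forall i\ \Longrightarrow\ f(A)\le0 .$$

Hence $d(\hat\Delta)\le\mathbb P(|f(X)|\le h+2n^{-3/2})+O(1/n)$. By Nazarov's inequality this is $O(h\sqrt{r\log n})$. ∎

## 8. Proof of Corollary 3

**(a)** The first claim is Theorem 1 with $K_i=\{x:|(C-I)U_i+Tx|\le t\}$.

For the second, note that $\|T\|=\tau_r$, because $g_1$ is decreasing. By hypothesis,

$$\beta:=\max_i|(C-I)U_i|/\tau_r\le n\tau_r\|U\|_{2,\infty}=o(\sqrt{\log n}).$$

By Ehrhard's inequality, $f_i(t)=\Phi^{-1}(1-q_i(\tau_rt))$ is concave. Moreover,

$$\bar\Phi(t+\beta)\le q_i(\tau_rt)\le\mathbb P(|Z|>t-\beta).$$

So $f_i(t)=t+o(\sqrt{\log n})$, uniformly in $i$ and in $t\in[\sqrt{\log n},2\sqrt{\log n}]$. It follows that $t_n/\tau_r\sim\sqrt{2\log n}$. By concavity, the slopes of $f_i$ near this point are $1+o(1)$. Mills' ratio gives, uniformly in $i$,

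$$q_i\big(t_n+\tau_rx/\sqrt{2\log n}\big)=(e^{-x}+o(1))\,q_i(t_n).$$

Since $\max_iq_i(t_n)\to0$, the product tends to $\exp(-e^{-x})$.

**(b)** We have $n\,\mathbb P(|Z|^2/2>b_{n,r}+x)\to e^{-x}$. In (II), apply Theorem 2. In (I), use $d(\Xi)\to0$ and Proposition 8.

**(c)** Let $T_0=(S^{-1}V^\top\Sigma VS^{-1})^{1/2}$ and $\epsilon=\sqrt n/s_r$. Then $\lambda_1\asymp s_r^{-2}$ and $\epsilon^2=o(1/\log n)$. In (I), $T^2=T_0^2+O(\epsilon^2s_r^{-2})$ by definition. We claim that in (II)

$$\hat T^2=T_0^2+O_P\big((\epsilon^2+n^{-1/2})s_r^{-2}\big). \tag{19}$$

Let $B=U^\top Y$ and $\hat W=Q\hat U(U^\top\hat U)^{-1}$. Wedin's theorem gives $\|\hat W\|=O_P(\epsilon)$. The range of $U+\hat W$ is invariant under $YY^\top$, which yields

$$\hat WBB^\top=QEB^\top+(QE-\hat WB)E^\top\hat W .$$

Now $QE-\hat WB=(Q-\hat WU^\top)Y$, and $Q-\hat WU^\top$ annihilates $\hat U$. So this matrix has norm of order at most the $(r+1)$th singular value of $Y$, which is at most $\|E\|$. Therefore

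$$\hat W=QE\,B^\top(BB^\top)^{-1}+O_P(\epsilon^3).$$

Write $B=S\tilde V^\top$ with $\tilde V=V+E^\top US^{-1}$. Then $B^\top(BB^\top)^{-1}=\tilde V(\tilde V^\top\tilde V)^{-1}S^{-1}$. Both $\tilde V^\top\tilde V-I$ and $\tilde V^\top\Sigma\tilde V-V^\top\Sigma V$ are $O_P(\epsilon^2+1/s_r)$. Since $QE$ is Gaussian and independent of $B$,

$$\hat W^\top\hat W/n=T_0^2+O_P\big((\epsilon^2+n^{-1/2})s_r^{-2}\big).$$

Together with $n\hat T^2=I-(I+\hat W^\top\hat W)^{-1}$, this proves (19).

Now write $\hat UR-U=U(C-I)+\Delta T$, with hats on $C,\Delta,T$ in case (II). The first term has rows of length at most

$$n\|T\|^2\|U\|_{2,\infty}=o_P\big(1/(s_r\sqrt{\log n})\big).$$

Also $\|\Delta\|_{2,\infty}^2=O_P(\log n)$. Hence $\mathcal M^2=\|\Delta T_0\|_{2,\infty}^2+o_P(\lambda_1)$. Since $d(\Delta)\to0$, we may replace the rows of $\Delta$ by independent copies of $Z$.

In law, $|T_0Z|^2/\lambda_1=\frac12\chi^2_\ell+\zeta$, where $\zeta=\frac12\sum_{k>\ell}(\lambda_k/\lambda_1)Z_k^2$ is independent of $\chi_\ell^2$. As $t\to\infty$,

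$$\frac{\mathbb P(\chi_\ell^2/2>t-w)}{\mathbb P(\chi_\ell^2/2>t)}\to e^w$$

locally uniformly in $w\ge0$, and this ratio is $O((1+w)e^w)$. The gap condition makes $(1+\zeta)e^\zeta$ uniformly integrable in $n$. Therefore

$$n\,\mathbb P\big(|T_0Z|^2/\lambda_1>b_{n,\ell}+\log\mathbb Ee^\zeta+x\big)\to e^{-x}.$$

Since $\mathbb Ee^\zeta=\prod_{k>\ell}(1-\lambda_k/\lambda_1)^{-1/2}$, this gives (1).

In the sharpness example, $\tau_1=1/s_1$, and each row has standardised bias of modulus

$$\beta=(1-c_1)s_1/\sqrt n\sim\sqrt n/(2s_1).$$

Let $t=\sqrt{2(b_{n,1}+x)}$. Then $2n\bar\Phi(t)\to e^{-x}$ and $\beta t\to1/\sqrt{2\alpha}$. Hence

$$n\big(\bar\Phi(t-\beta)+\bar\Phi(t+\beta)\big)\to e^{-x}\cosh(1/\sqrt{2\alpha}).$$

The product formula in (a) gives the stated limit. ∎
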